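\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Cond}{\texttt{Cond}}
\newcommand{\PCond}{\texttt{PCond}}
\newcommand{\Samp}{\texttt{Samp}}

\title{Interactive Proofs For General Distribution Properties\\ With Conditional Oracles}
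\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biswas, Bun, Canonne and Sivakumar showed that a verifier with a pairwise conditional oracle can check any label-invariant property of a distribution over $[N]$ with polylogarithmically many queries and $\tO(\sqrt N)$ communication. They asked how much communication proofs with conditional oracles need. We answer this question for public-coin proofs of \emph{general} properties, with no symmetry assumed.

Every property whose distance can be approximated in $\NC$ has a public-coin proof with $Q$ pairwise conditional queries and $\tO(N/\sqrt Q)$ communication. Balancing the two gives $\tO(N^{2/3})$, where the best published bound using samples is $\tO(N^{0.99})$. Our main result is an unconditional matching lower bound. It holds for any number of rounds, for the full conditional oracle, and for private-coin verifiers that make at most $\sqrt Q$ queries before the interaction ends. The exponent is therefore $2/3$, in contrast with the $1/2$ achievable for strings with exact queries. For unrestricted private-coin verifiers we prove a weaker tradeoff, under which polylogarithmically many queries still force nearly linear communication.
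\end{abstract}

\tableofcontents

\section{Introduction}

A distribution tester must decide whether an unknown distribution $\D$ over $[N]$ has a property $\Pi$ or is far from it. Many such tasks need almost $N$ samples. Chiesa and Gur~\cite{CG} asked how much is saved when the tester can talk to an untrusted prover who knows $\D$. Herman and Rothblum~\cite{HR22,HR23} showed that $\tO(\sqrt N)$ samples and communication then suffice for every \emph{label-invariant} property, that is, every property preserved by permutations of the domain. With samples alone, $\Omega(\sqrt N)$ are needed even for uniformity~\cite{CG}.

Biswas, Bun, Canonne and Sivakumar~\cite{BBCS} removed this barrier by giving the verifier a pairwise conditional oracle ($\PCond$), which samples from $\D$ restricted to two chosen elements. Their verifier makes $\polylog N$ queries and exchanges $\tO(\sqrt N)$ bits. Their last open problem asks for the least communication that efficient verification requires.

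Their protocol certifies a histogram, so it says nothing about properties that depend on the labels. Independence, monotonicity and the accuracy of the best classifier in a class are all of this kind. For general properties computable in $\NC$, the best published protocol is that of Herman and Rothblum~\cite{HR24}, with $\tO(N^{0.99})$ samples and communication. For $N$-bit strings that can be queried exactly, the corresponding cost is $\tO(\sqrt N)$~\cite{RVW,RR}. A conditional oracle also lets the verifier examine any element it likes, but its answers are noisy. This raises the following question.

\begin{framed}
\noindent\emph{How many conditional queries, and how much communication, does it take to verify an arbitrary efficiently decidable property of a distribution?}
\end{framed}

\subsection{Our Results}

We determine the answer for public-coin proofs, up to polylogarithmic factors. Table~\ref{tab} compares our bounds with earlier ones.

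\begin{table}[h]
\centering\small
\begin{tabular}{llccl}
\toprule
Properties & Verifier & Queries & Communication & Source\\
\midrule
Label-invariant & $\PCond$ & $\polylog N$ & $\tO(\sqrt N)$ & \cite{BBCS}\\
General & $\Samp$ & $\tO(N^{0.99})$ & $\tO(N^{0.99})$ & \cite{HR24}\\
General & $\PCond$, public coins & $Q$ & $\tO(N/\sqrt Q)$ & Theorem~\ref{thm:upper}\\
General & $\Cond$, public coins & $Q$ & $\tOm(N/\sqrt Q)-Q$ & Theorem~\ref{thm:lower}\\
General & $\Cond$, unrestricted & $Q$ & $\tOm(N/Q)-Q$ & Theorem~\ref{thm:lower}\\
\bottomrule
\end{tabular}
\caption{Verifying distribution properties. General properties are those approximable in $\NC$. The oracle $\Cond$ can condition on any set.}\label{tab}
\end{table}

\begin{theorem}[Informal Version of Theorem~\ref{thm:upper}]
Suppose the distance to $\Pi$ can be approximated in $\NC$. For every $q\le N$, the property $\Pi$ has a tolerant public-coin proof with $\tO(q^2)$ $\PCond$ queries, $\tO(N/q)$ communication, $\polylog N$ plain samples and $\polylog N$ rounds.
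\end{theorem}

It may seem wasteful to spend $q^2$ queries where $q$ exact queries would do. Our main result says that the square is necessary. Call a query \emph{early} if it is made before the last message is sent. A public-coin verifier needs no early queries.

\begin{theorem}[Informal Version of Theorem~\ref{thm:lower}]
There is an explicit property, covered by the theorem above, such that every proof system for it with $c$ bits of communication and $Q$ queries to $\Cond$, of which at most $B$ are early, satisfies
\[(c+Q)\,(B+\sqrt Q)=\tOm(N).\]
The verifier may use private coins, unbounded computation and any number of rounds.
\end{theorem}

So general properties cost $\widetilde\Theta(N^{2/3})$ with public coins, and conditioning on arbitrary sets is no better than conditioning on pairs. The same bound holds for all verifiers with at most $N^{1/3}$ early queries. We do not prove it for verifiers with more early queries: for them the cost lies between $\tOm(\sqrt N)$ and $\tO(N^{2/3})$. For \emph{every} verifier, $\polylog N$ queries force $N/\polylog N$ communication. Hence the guarantees of~\cite{BBCS} cannot be extended to general properties.

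\subsection{Technical Overview}

\paragraph{Rounding Noisy Answers:} A $\PCond$ query flips a coin of unknown bias. To apply a proof of proximity for strings, both parties must round all these biases in the same way. We use a random threshold, and the prover lists the $N/q$ biases that lie within about $1/q$ of it. Any other bias can be rounded with $\tO(q)$ flips on average. The proof of proximity reads $\tO(q)$ positions, for a total of $\tO(q^2)$ flips.

\paragraph{A Communication Game:} For the lower bound we encode $n=\Theta(N)$ coins in a distribution. Each bias takes one of $M\approx\sqrt Q$ levels, so the verifier cannot tell adjacent levels apart. In a yes-instance the rounded biases form a Reed--Solomon codeword. A proof system yields a deterministic protocol for the following game. Alice holds a yes-instance, Bob holds a no-instance, and they must find a coin whose levels differ by \emph{at least two}. Finding a difference of one level is easy. We show that finding a difference of two takes $\tOm(n/M)$ bits.

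\paragraph{Hiding Coordinates From Bob:} Changing a coordinate arbitrarily takes at most $M$ unit steps. This suggests that freedom to move \emph{every} coordinate by one level should compensate for not knowing a random $1/M$ fraction of them. We prove a strong form of this for every protocol. With a $1/(M\polylog n)$ fraction of his input hidden, Bob can look up only a few hidden coordinates and still behave like some input within one level of the true one. The proof compares the gain and the loss one coordinate at a time. The difficulty is to keep the dependence on $M$ linear; a quadratic dependence would give only $\sqrt N$.

\paragraph{Bounded Independence:} Once Bob reads few hidden coordinates, the probability of each transcript is exponentially close to a low-degree polynomial in his input. These polynomials sum to one, and each nearly vanishes wherever Alice could be. Such statements involve only low-degree moments, so they transfer from uniform inputs to codewords. This forces exponentially many transcripts.

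\subsection{Other Related Work}

\paragraph{Interactive Proofs for Distribution Testing:} Conditional oracles were introduced in~\cite{CFGM,CRS}. With computational soundness, general properties can be verified at cost $\tO(\sqrt N)$ from samples~\cite{HR25}; our soundness is statistical. Canonne et al.~\cite{CPSTY} give constant-sample proofs for several farness problems.

\paragraph{Proofs of Proximity:} Our protocol calls the proof of proximity of Rothblum and Rothblum~\cite{RR}, which builds on~\cite{GKR,RVW}. Kalai and Rothblum~\cite{KR} showed, under a cryptographic assumption, that cost $\sqrt N$ is essentially optimal for polynomial-time properties of strings. Chen, Kalai and Xi~\cite{CKX} verify robust computations with a deterministic oracle. Rounding at a random threshold goes back to Saks and Zhou~\cite{SZ}, and a similar quadratic cost arises in replicable estimation of many coins~\cite{HIKLY}.

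\paragraph{Lower Bound Techniques:} Our game is a variant of the Karchmer--Wigderson game~\cite{KW}, close in spirit to monotone and hazard-free complexity~\cite{PR,IKLLMS}. Bob's strategy resembles the simulation of Raz and McKenzie~\cite{RM}, although it uses no gadget. Coordinate-by-coordinate comparisons appear in the work of McDiarmid~\cite{McD} and Talagrand~\cite{Tal}. Lemma~\ref{lem:bellman} uses Burkholder's method of special concave functions~\cite{Bur}, together with the dyadic decomposition from the Rademacher--Menshov inequality. Passing from restrictions to low degree is due to Linial, Mansour and Nisan~\cite{LMN}. Transferring squared errors by bounded independence follows Bazzi~\cite{Baz}; see~\cite{She} for a recent use of bounded independence in monotone complexity.

\section{Preliminaries}

\paragraph{General Notation} Throughout, $N$ is sufficiently large, and $\tO,\tOm$ hide powers of $\log N$. We write $\TV(\D,\Pi)=\inf_{\D'\in\Pi}\TV(\D,\D')$. For $Z\subseteq[M]^n$, let $Z^+$ be the set of points within $\ell_\infty$ distance $1$ of $Z$. A function on $[M]^n$ has \emph{degree} at most $k$ if it is a sum of functions of $k$ coordinates each. Under the uniform measure, $P_k$ denotes the orthogonal projection onto these functions. A distribution on $[M]^n$ is \emph{$K$-wise uniform} if any $K$ of its coordinates are jointly uniform.

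\paragraph{Oracle Access Models} Given a set $S$, the oracle $\Cond$ returns a sample from $\D$ conditioned on $S$, or $\mathsf{FAIL}$ if $\D[S]=0$. The oracle $\PCond$ allows only $|S|=2$ and $S=[N]$. The oracle $\Samp$ allows only $S=[N]$.

\paragraph{Proof Systems} The prover knows $\D$, and the verifier has oracle access to it. The transcript so far determines who speaks next and when the interaction ends. As in~\cite{BBCS}, we do not measure running time.

\begin{definition}[Tolerant Proof System]
A proof system for $(\Pi,\tau_c,\tau_f)$ has two guarantees.
\begin{itemize}
\item \textbf{Completeness:} if $\TV(\D,\Pi)\le\tau_c$, some prover is accepted with probability at least $2/3$.
\item \textbf{Soundness:} if $\TV(\D,\Pi)\ge\tau_f$, no prover is accepted with probability more than $1/3$.
\end{itemize}
We write $c$, $Q\ge1$ and $B$ for the worst-case numbers of bits exchanged, oracle calls, and early oracle calls. The system is \emph{public-coin} if the verifier's messages are fresh random strings. In that case all calls can be postponed, and we take $B=0$.
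\end{definition}

\begin{definition}[Separable Properties]
The triple $(\Pi,\tau_c,\tau_f)$ is \emph{$\gamma$-separable} if there is a logspace-uniform $\NC$ circuit family with the following behaviour. Its input is a nonzero vector in $\{0,\dots,N^3\}^N$, which represents its normalization $\D$. It accepts if $\TV(\D,\Pi)\le\tau_c+\gamma$, and rejects if $\TV(\D,\Pi)\ge\tau_f-\gamma$.
\end{definition}

A circuit that approximates the distance to $\Pi$ within $\gamma$, as in~\cite{HR24}, gives such a separator whenever $\tau_f-\tau_c>4\gamma$.

\subsection{Useful Tools}

\begin{theorem}[Proofs Of Proximity~\cite{RR}]\label{thm:ipp}
Let $\cL$ be a language in logspace-uniform $\NC$ whose inputs consist of an explicit part of length $\poly(n)$ and a string $x\in\{0,1\}^n$ accessed by queries. For every $1\le t\le n$ there is a public-coin protocol with $t\polylog n$ communication, $\polylog n$ rounds and $O(n/t)$ queries. It always accepts members of $\cL$ when the prover is honest. It rejects with probability at least $9/10$ if $x$ differs in at least $t$ positions from every string valid for the explicit part. The queried positions depend only on the verifier's coins.
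\end{theorem}

Since we rely on the last sentence, Appendix~\ref{app} includes a proof.

\begin{lemma}[Restrictions And Degree]\label{lem:lmn}
Let $R\subseteq[n]$ contain each coordinate independently with probability $\rho$. Suppose that each $g_R:[M]^n\to\{0,1\}$ becomes a decision tree of depth at most $\rho k/2$ whenever the coordinates outside $R$ are fixed. Then $h=\E_R\,g_R$ satisfies $\|h-P_kh\|_2\le e^{-\rho k/16}$.
\end{lemma}
\begin{proof}
In the orthogonal (Efron--Stein) decomposition, $g_R^{=S}=0$ if $|S\cap R|>\rho k/2$. For $|S|>k$, the Cauchy--Schwarz and Chernoff inequalities give
\[\|h^{=S}\|_2^2\le\Pr[|S\cap R|\le\rho k/2]\cdot\E_R\|g_R^{=S}\|_2^2\le e^{-\rho k/8}\,\E_R\|g_R^{=S}\|_2^2.\]
Now sum over $S$.
\end{proof}

\section{Lower Bounds For Conditional Verifiers}

\subsection{The Hard Property}

Let $m$ be the largest integer with $2m2^m\le N$, and let $n=m2^m=\Theta(N)$. Identify $[n]\times\{0,1\}$ with a subset of $[N]$. For $x\in[\frac14,\frac34]^n$ define
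\[\D_x[(i,1)]=x_i/n,\qquad \D_x[(i,0)]=(1-x_i)/n.\]
Then $\TV(\D_x,\D_{x'})=\|x-x'\|_1/n$. Let $\operatorname{rd}(x)$ be the string with bits $\mathbf 1[x_i>\frac12]$.

Let $\mathcal C\subseteq\{0,1\}^n$ be the Reed--Solomon code over $\mathrm{GF}(2^m)$ of length $2^m$ and dimension $K=2^m/16$, with each symbol written as $m$ bits. It has $2^{n/16}$ codewords, and any $K$ bits of a random codeword are uniform. Put $\beta=1/(4000m)$ and $\mu=\beta/80$, and define
\[\Pi^\star=\Big\{\D_x:\ \operatorname{rd}(x)\in\mathcal C,\ \text{ and }|x_i-\tfrac12|<\mu\text{ for at most $\beta n$ indices $i$}\Big\}.\]

\begin{lemma}\label{lem:sep}
The triple $(\Pi^\star,0,\frac1{100})$ is $\gamma$-separable for $\gamma=\beta\mu/4=\Theta(1/\log^2N)$.
\end{lemma}
\begin{proof}
Given $\D$, let $\hat x_i$ be $n\D[(i,1)]$ clipped to $[\frac14,\frac34]$. Accept if $\TV(\D,\D_{\hat x})\le1/1000$ and $\operatorname{rd}(\hat x)$ is within $2^m/1000$ symbols of $\mathcal C$. Berlekamp--Welch decoding consists of solving a linear system and dividing polynomials, so this test is in logspace-uniform $\NC$~\cite{BGH,Mul}.

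Suppose $\TV(\D,\D_x)\le2\gamma$ with $\D_x\in\Pi^\star$. Then $\|\hat x-x\|_1\le4\gamma n$, so $\TV(\D,\D_{\hat x})\le6\gamma$. The two roundings differ in at most $\beta n+4\gamma n/\mu=2^m/2000$ bits, and the circuit accepts.

Conversely, suppose it accepts. We reach $\Pi^\star$ from $\hat x$ by moving at most $n/1000$ coordinates by at most $\frac12$, and the others by at most $\mu$. So $\TV(\D,\Pi^\star)\le\frac1{1000}+\frac1{2000}+\mu<\frac1{100}-\gamma$.
\end{proof}

Fix an even $M\ge50$. Give level $s\in[M]$ the bias $\frac14+\frac{2s-1}{4M}$. From now on we identify $y\in[M]^n$ with its vector of biases whenever it is used as an input. Let
\[\cY=\{y\in[M]^n:\D_y\in\Pi^\star\},\qquad \cZ=\{z\in[M]^n:\TV(\D_z,\Pi^\star)\ge\tfrac1{100}\}.\]

\begin{lemma}\label{lem:dist}
Some $K$-wise uniform distribution $Y$ on $[M]^n$ has $Y[\cY]\ge9/10$. The set $([M]^n\setminus\cZ)^+$ has uniform measure at most $1/4$.
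\end{lemma}
\begin{proof}
To sample $Y$, pick a random codeword. Choose each $y_i$ uniformly from the upper or lower half of $[M]$ according to its $i$th bit. At most an $8\mu=\beta/10$ fraction of the levels have bias within distance less than $\mu$ of $\frac12$. Markov's inequality gives the first claim.

Every point of $([M]^n\setminus\cZ)^+$ is within distance $\frac1{100}+\frac1{2M}\le\frac1{50}$ of $\Pi^\star$. Fix a codeword and draw $z$ uniformly. The distance from $\D_z$ to the instances that round to this codeword is at least an average of $n$ independent terms in $[0,\frac14]$, each of mean $\frac1{16}$. By Hoeffding's inequality it is at most $\frac1{50}$ with probability at most $e^{-0.057n}$. There are fewer than $e^{0.044n}$ codewords.
\end{proof}

\subsection{From Proof Systems To A Communication Game}

In the \emph{gap game}, Alice holds $y\in\cY$ and Bob holds $z\in\cZ$. They must both output a pair $(i,y_i)$ with $|y_i-z_i|\ge2$.

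\begin{lemma}\label{lem:kw}
Suppose $(\Pi^\star,0,\frac1{100})$ has a proof system with $\Cond$ access and $c,Q\le N$. For $M=2\lceil1500(B+\sqrt Q)\rceil$, the gap game has a deterministic protocol with $O((c+Q)\log^2N)$ bits.
\end{lemma}
\begin{proof}
To \emph{inspect} coin $i$, the players exchange $y_i$ and $z_i$, and stop if these differ by at least $2$. If they do not stop, the two biases differ by at most $\delta=1/(2M)$. We describe a protocol that always stops.

\medskip\noindent\textbf{Step 1: Coin flips.} A flip of coin $i$ returns $1$ with probability $x_i$. We simulate a query $S$ to $\D_x$ as follows. Pick $(i,b)$ uniformly from $S\cap([n]\times\{0,1\})$, returning $\mathsf{FAIL}$ if this set is empty. Flip coin $i$, return $(i,b)$ if the outcome is $b$, and otherwise repeat. The simulation is exact and uses at most $4$ flips on average.

Make the verifier pad the transcript and reject if it needs more than $400B$ early flips, or more than $400Q$ flips in all. By Markov's inequality, completeness is still at least $0.64$. The soundness error does not increase.

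\medskip\noindent\textbf{Step 2: The transcript.} Let $t$ be a transcript, and let $\sigma$ be a list of early flips with their outcomes. Let $L_\sigma(x)$ be the product of the probabilities of those outcomes. If the prover sends its bits of $t$, then $(t,\sigma)$ occurs with probability $\nu(t,\sigma)L_\sigma(x)$, where $\nu$ does not depend on $x$. Given $(t,\sigma)$, the law of the verifier's private coins does not depend on $x$ either. So the rest of the verifier is a fixed coin-flipping algorithm. Let $a_{t,\sigma}(x)$ be its acceptance probability.

Form the binary tree that branches on the bits of $t$ and then on the bits of an encoding of $\sigma$. Its depth is at most some $d_1=O(1+c+B\log N)$. At a leaf put
\[F(x)=\nu(t,\sigma)L_\sigma(x)\,a_{t,\sigma}(x),\qquad G(x)=\nu(t,\sigma)L_\sigma(x)\big(a_{t,\sigma}(x)+\tfrac1{10}\big).\]
Extend $F$ and $G$ upwards, taking maxima at the prover's bits and sums elsewhere. At the root, $F$ is the optimal acceptance probability and $G\le F+\frac1{10}$. Hence $F(y)>1.45\,G(z)$ there.

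The players walk down the tree, maintaining $F_v(y)>\lambda G_v(z)$ with $\lambda=1.45$ initially. At a maximum node Alice names her best child. At a sum node she sends the two shares $F_{vb}(y)/F_v(y)$, rounded down to multiples $\alpha_0,\alpha_1$ of $\epsilon=1/(100d_1)$. Since $\alpha_0+\alpha_1\ge1-2\epsilon$, Bob can name a child $b$ with $\alpha_b>0$ and $\alpha_bG_v(z)\ge(1-2\epsilon)G_{vb}(z)$. This costs a factor $1-2\epsilon$ in $\lambda$, so they reach a leaf with $\lambda>1.4$.

They now inspect every coin in $\sigma$. If they do not stop, then $L_\sigma(y)\le(1+4\delta)^{400B}L_\sigma(z)\le1.4\,L_\sigma(z)$. It follows that $a_{t,\sigma}(y)>a_{t,\sigma}(z)+\frac1{10}$.

\medskip\noindent\textbf{Step 3: The remaining flips.} Write the remaining algorithm as a binary tree of depth at most $d_2=O(Q\log N)$. Each internal node is a flip, or a random choice of one bit of the next action. The probabilities of these choices, given the history, do not depend on $x$. Let $a_u(x)$ be the acceptance probability from node $u$, and define
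\[\varphi(a)=a+a^2/20,\qquad \Gamma_u=\varphi(a_u(y))-a_u(z).\]
Then $\Gamma>\frac1{10}$ at the root, and $\Gamma\le\frac1{20}$ at every leaf.

At a random choice, convexity of $\varphi$ gives a child with $\Gamma\ge\Gamma_u$. At a flip the players inspect the coin. Suppose they do not stop. Let $r\in[\frac14,\frac34]$ be Bob's bias, and let $\Delta=a_{u1}(y)-a_{u0}(y)$. Since $\varphi$ is $1.1$-Lipschitz on $[0,1]$,
\[r\Gamma_{u1}+(1-r)\Gamma_{u0}\ \ge\ \Gamma_u-1.1\,\delta|\Delta|+\frac{r(1-r)}{20}\Delta^2\ \ge\ \Gamma_u-33\delta^2.\]
At each node Alice sends her two values of $\varphi$ to within $1/(200d_2)$, and Bob names the child that looks better. The total decrease in $\Gamma$ is at most $0.01+33\delta^2\cdot400Q<\frac1{20}$. So they cannot reach a leaf, and must stop at an inspection.

Each of the $O(d_1+d_2)$ steps costs $O(\log N)$ bits.
\end{proof}

\subsection{Playing With Hidden Coordinates}

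We first construct two auxiliary functions. Set
\[p=\lceil\ln(n+2)\rceil,\qquad \Lambda=\lceil\log_2(2M)\rceil+1,\qquad w=\frac1{16p\Lambda^2},\qquad \rho=\frac{w}{324M}.\]
Let $\mathcal A$ be the cone of positive vectors $a=(a_0,\dots,a_{2M-2})$ in which each odd-indexed entry is at most both of its neighbours. Let $\bar a$ be the mean of the $M$ even-indexed entries, and let $V(a)=\sum_j|a_j-a_{j-1}|$. Powers of vectors are taken entrywise. The cone is convex both in the coordinates $a$ and in the coordinates $a^{-p}$.

\begin{lemma}[Two Auxiliary Functions]\label{lem:bellman}
There are functions $\Theta>0$ and $\Psi\ge0$ on $\mathcal A$ such that:
\begin{enumerate}
\item[(i)] $\Theta$ is concave and homogeneous of degree one in $a$, and $\Psi$ is convex and homogeneous of degree one in $a^{-p}$;
\item[(ii)] $\Psi\le\Theta^{-p}\le\Psi+(e^2\bar a)^{-p}$;
\item[(iii)] $\Psi\le a_0^{-p}$, and $\Psi=0$ if two entries of $a$ have ratio at least $2$;
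\item[(iv)] $\Theta\le\bar a+81V(a)/w$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a vector $\xi$ put $d_j=\xi_j-\xi_{j-1}$, with $d_j=0$ for $j>2M-2$. The dyadic subintervals $I$ of $[2^{\Lambda-1}]$ form $\Lambda$ levels. Define
\[\Delta_I(\xi)=\sum_{j\in I}d_j,\qquad S_I(\xi)=\sum_{j\in I}(-1)^jd_j,\qquad \mathcal E(\xi)=\sum_I\big(\Delta_I(\xi)^2+S_I(\xi)^2\big).\]
Let $W$ be $S_I$ for the whole interval. For $a\in\mathcal A$ put $f_j=\ln(a_j/a_0)$. The increments of $f$ alternate in sign. So $W=W(f)$ is the total variation of $f$, and we have $|\Delta_I(f)|\le S_I(f)$ and $\sum_IS_I(f)=\Lambda W$. Define
\[b=W(f)-4p\Lambda\,\mathcal E(f).\]
Since $\mathcal E(f)\le2\Lambda W^2$, we have $W/2\le b\le W$ whenever $W<w$.

\medskip\noindent\textbf{Concavity of $b$.} We claim that where $W<w$, the function $b$ is locally concave in the variables $(e^{tf_j})_j$, for both $t=1$ and $t=-p$. Move along a line in these variables, and let $\xi=f'$. Then $\xi_0=0$ and $f''=-t\xi^2$. Writing $\mathcal E=\mathcal E(\xi)$, we get
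\begin{equation}\label{eq:second}
b''=-8p\Lambda\mathcal E-t\Big[W(\xi^2)-8p\Lambda\sum_I\big(\Delta_I(f)\Delta_I(\xi^2)+S_I(f)S_I(\xi^2)\big)\Big].
\end{equation}
A prefix is a disjoint union of at most $\Lambda$ dyadic intervals, so $\xi_j^2\le\Lambda\mathcal E$ for all $j$. Hence $|\Delta_I(\xi^2)|\le\Lambda\mathcal E$. If $I$ starts at $l+1$, expanding $\xi_j^2-\xi_{j-1}^2=d_j^2+2d_j\xi_{j-1}$ gives
\[S_I(\xi^2)=\sum_{j\in I}(-1)^jd_j^2+2\xi_lS_I(\xi)+2\sum_{I'}\Delta_{I'_-}(\xi)\,S_{I'_+}(\xi).\]
Here $I'$ ranges over the dyadic subintervals of $I$ of length at least $2$, with left half $I'_-$ and right half $I'_+$. The three terms are at most $\mathcal E$, $2\Lambda\mathcal E$ and $\mathcal E$ in absolute value. So $|S_I(\xi^2)|\le4\Lambda\mathcal E$. The bracket in~\eqref{eq:second} is therefore at most $4\Lambda\mathcal E+8p\Lambda\cdot\Lambda w\cdot5\Lambda\mathcal E=6.5\Lambda\mathcal E$ in absolute value. As $|t|\le p$, this gives $b''\le0$.

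\medskip\noindent\textbf{The functions.} Where $W\ge w$, put $\Theta=e^2\bar a$ and $\Psi=0$. Where $W<w$, put
\[\Theta=\min\big\{a_0(1+40b/w),\ e^2\bar a\big\},\qquad \Psi=a_0^{-p}\max\big\{(1+40b/w)^{-p}-8^{-p},\ 0\big\}.\]
Both have the required homogeneity. Where $W<w$, the claim shows that $\Theta$ is locally concave in $a$ and $\Psi$ is locally convex in $a^{-p}$. This uses the fact that the perspective of a concave (convex) function is concave (convex).

Where $W<w$ we also have $e^2\bar a\le e^{2+w}a_0\le8a_0$. If in addition $W\ge w/2$, then $1+40b/w\ge11$. So $\Theta=e^2\bar a$ and $\Psi=0$ on the whole open set $W>w/2$. The two open sets cover $\mathcal A$, which proves (i). Items (ii) and (iii) follow from the definitions and $e^2\bar a\le8a_0$.

For (iv), first let $W<w$. Then all entries are within a factor $2$ of each other, so $a_0W\le2V$. Hence $\Theta\le a_0+80V/w\le\bar a+81V/w$. Now let $W\ge w$. Either $V\ge\max_ja_j/2$, or all entries are within a factor $2$ and $W\le2V/\max_ja_j$. In both cases $\max_ja_j\le2V/w$, so $\Theta\le16V/w$.
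\end{proof}

Consider any deterministic protocol tree of depth at most $C$ in which Bob's input lies in $[M]^n$. For a leaf $\ell$, let $Z_\ell$ be the set of inputs consistent with Bob's moves on the path to $\ell$. A \emph{partial input} is a string $\omega\in([M]\cup\{\star\})^n$, where $\star$ marks a hidden coordinate.

\begin{lemma}[Simulation With Hidden Coordinates]\label{lem:hidden}
For every integer $T\ge1$, Bob has a deterministic strategy that starts from a partial input and queries at most $T$ hidden coordinates. It either \emph{fails} at some node, or \emph{succeeds} at a leaf $\ell$. Success means that every completion of his current partial input lies in $Z_\ell^+$.

Let $x$ be uniform, and hide each coordinate independently with probability $\rho$. For every node $v$, if Alice's moves follow the path to $v$, then Bob fails at $v$ with probability at most $2^Ce^{C+1-T}$.
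\end{lemma}
\begin{proof}
\textbf{The potential.} Let $J\subseteq[n]$. Call a leaf state $(\ell,\omega)$ \emph{$J$-valid} if every completion of $\omega$ can be moved into $Z_\ell$ by changing only coordinates in $J$, each by at most one. We define $\Phi_J(v,\omega)$ recursively. The state $(v,\omega)$ has the following options, each with a cost.
\begin{itemize}
\item For each hidden $j$, query it. The cost is $e^2\,\E_{s\in[M]}\Phi_J(v,\omega^{j\gets s})$.
\item If $v$ is Bob's node, send a bit $b$. The cost is $\Phi_J(vb,\omega)$.
\item If $v$ is Alice's node, listen. The cost is $\frac12\Phi_J(v0,\omega)+\frac12\Phi_J(v1,\omega)$.
\item If $v$ is a leaf, stop. The cost is $1$ if the state is $J$-valid, and $e^T$ otherwise.
\end{itemize}
Set $\Phi_J(v,\omega)^{-p}=\sum_{\text{options}}\text{cost}^{-p}$. There are at most $n+2\le e^p$ options, so the cheapest one costs between $\Phi_J$ and $e\Phi_J$. The recursion is monotone in the stopping costs. In particular, $\Phi_J$ decreases as $J$ grows. Let $o$ denote the root. If nothing is hidden, Bob can follow the protocol, so $\Phi_\emptyset(o,x)\le1$ for all $x$.

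\medskip\noindent\textbf{One coordinate.} Let $i\notin J$, and let $\omega$ be a partial input on the other coordinates. We claim that
\begin{equation}\label{eq:step}
(1-\rho)\,\E_s\Phi_{J\cup\{i\}}(o,\omega^{i\gets s})+\rho\,\Phi_{J\cup\{i\}}(o,\omega^{i\gets\star})\ \le\ \E_s\Phi_J(o,\omega^{i\gets s}).
\end{equation}

For a state $u=(v,\omega')$ on the other coordinates, define a vector $a(u)$ as follows. Its entry $2s-2$ is $\Phi_J(v,\omega'^{\,i\gets s})$. Its entry $2s-1$ is given by the same recursion, with each stopping cost replaced by the smaller of those for $s$ and $s+1$. By monotonicity, $a(u)\in\mathcal A$. Each option $\pi$ at $u$ likewise has a cost vector $a(\pi)\in\mathcal A$, and $a(u)^{-p}=\sum_\pi a(\pi)^{-p}$.

Let $\Phi^\star(u)=\Phi_J(v,\omega'^{\,i\gets\star})$. We show by induction on the recursion that
\begin{equation}\label{eq:star}
\Phi^\star(u)\le\Theta(a(u)).
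\end{equation}
With $i$ hidden, every option $\pi$ at $u$ is still available, at some cost $c^\star(\pi)$. We check that $c^\star(\pi)^{-p}\ge\Psi(a(\pi))$.

If $\pi$ is not stopping, then $a(\pi)$ is a positive combination of the vectors of later states, and $c^\star(\pi)$ is the same combination of their values $\Phi^\star$. The induction hypothesis and Lemma~\ref{lem:bellman}(i) give $c^\star(\pi)\le\Theta(a(\pi))$, and (ii) applies. If $\pi$ is stopping, there are two cases. Either all entries of $a(\pi)$ equal $c^\star(\pi)$, or two entries have ratio $e^T$. Item (iii) covers both.

There is one further option, querying $i$, at cost $e^2\bar a(u)$. By (i) and (ii),
\[\Phi^\star(u)^{-p}\ge\sum_\pi\Psi(a(\pi))+(e^2\bar a(u))^{-p}\ge\Psi(a(u))+(e^2\bar a(u))^{-p}\ge\Theta(a(u))^{-p}.\]
This proves~\eqref{eq:star}.

Now take $a=a(o,\omega)$. The right side of~\eqref{eq:step} is $\bar a$. By~\eqref{eq:star} and (iv),
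\[\Phi_{J\cup\{i\}}(o,\omega^{i\gets\star})\le\bar a+81V(a)/w.\]
A leaf state that is $J$-valid for $s-1$, $s$ or $s+1$ is $(J\cup\{i\})$-valid for $s$. Hence $\Phi_{J\cup\{i\}}(o,\omega^{i\gets s})$ is at most each odd entry adjacent to $a_{2s-2}$. Every term of $V(a)$ is the difference between an even entry and an adjacent odd entry. Therefore
\[\E_s\Phi_{J\cup\{i\}}(o,\omega^{i\gets s})\le\bar a-V(a)/(2M).\]
Since $(1-\rho)/(2M)\ge1/(4M)=81\rho/w$, inequality~\eqref{eq:step} follows.

\medskip\noindent\textbf{The strategy.} Apply~\eqref{eq:step} for $i=1,\dots,n$ in turn, with $J=[i-1]$. At step $i$, the earlier coordinates are hidden with probability $\rho$, and all visible values are uniform. For the random partial input $\omega$ in the statement, this gives $\E\,\Phi_{[n]}(o,\omega)\le1$.

Let Bob always take the cheapest option for $\Phi_{[n]}$, and for now let Alice send uniformly random bits. A query multiplies $\Phi_{[n]}$ by at most $1/e$ in expectation. A protocol move multiplies it by at most $e$ in expectation. The final stopping cost is at most $e$ times the current potential. Hence
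\[\E\big[e^{\#\text{queries}}\cdot\text{stopping cost}\big]\le e^{C+1}.\]
Declare failure just before a $(T+1)$st query, or on stopping at an invalid state. By Markov's inequality, failure has probability at most $e^{C+1-T}$. Any given sequence of Alice's moves has probability at least $2^{-C}$, and the lemma follows.
\end{proof}

\subsection{The Game Is Hard}

\begin{lemma}\label{lem:game}
Every deterministic protocol for the gap game uses $\Omega(\rho K)-O(1)$ bits.
\end{lemma}
\begin{proof}
Extend the protocol to all $z\in[M]^n$. Bob first announces whether $z\in\cZ$, and if not, the protocol ends at a special leaf $\ell_0$. Let $C$ be the resulting depth. For a node $v$, let $X_v\subseteq\cY$ be the set of inputs consistent with Alice's moves on the path to $v$. Put $k=\lfloor(K-1)/2\rfloor$ and $T=\lfloor\rho k/2\rfloor$. We may assume $T\ge1$.

Use the strategy of Lemma~\ref{lem:hidden}. An \emph{outcome} $\kappa$ is either failure at a node $v$ or success at a leaf $v$; write $X_\kappa=X_v$. Let $h_\kappa(x)$ be the probability of $\kappa$ over the hidden set, when Alice follows the path to $v$. For each $y\in\cY$, exactly one outcome occurs when Alice plays according to $y$. So $\sum_{\kappa:\,y\in X_\kappa}h_\kappa$ is the constant function $1$. Apply $P_k$ to this identity and evaluate it at $y$:
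\[\sum_\kappa\mathbf 1[y\in X_\kappa]\,(P_kh_\kappa)(y)=1\qquad\text{for all }y\in\cY.\]
Average over $Y$ from Lemma~\ref{lem:dist}, and apply Cauchy--Schwarz to each term:
\begin{equation}\label{eq:sum}
\frac9{10}\le\sum_\kappa\Big(\E_{y\sim Y}\big[\mathbf 1[y\in X_\kappa]\,(P_kh_\kappa)(y)^2\big]\Big)^{1/2}.
\end{equation}

Functions of degree at most $2k+1$ have the same mean under $Y$ as under the uniform distribution. So each term is at most $\|P_kh_\kappa\|_2\le(\E h_\kappa)^{1/2}$. For a failure, this is at most $(2^Ce^{C+1-T})^{1/2}$. For success at $\ell_0$, it is at most $\frac12$ by Lemma~\ref{lem:dist}.

Consider success at any other leaf $\ell$. The term is zero unless $X_\ell$ and $Z_\ell$ are both nonempty. In that case let $(i,s)$ be the output at $\ell$. Every $y\in X_\ell$ has $y_i=s$, and every $z\in Z_\ell$ has $|z_i-s|\ge2$. Since $h_\kappa$ is supported on $Z_\ell^+$, it vanishes whenever $x_i=s$. For uniform $x$, the square of the term is therefore at most
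\[\E_x\big[\mathbf 1[x_i=s]\,(P_kh_\kappa)^2\big]=\E_x\big[\mathbf 1[x_i=s]\,(P_kh_\kappa-h_\kappa)^2\big]\le e^{-\rho k/8},\]
by Lemma~\ref{lem:lmn}. Inequality~\eqref{eq:sum} now gives
\[\frac25\le2^{C+1}\big(2^Ce^{C+1-T}\big)^{1/2}+2^Ce^{-\rho k/16}.\]
Hence $C=\Omega(\rho k)-O(1)$.
\end{proof}

\begin{theorem}[Lower Bound For Conditional Verifiers]\label{thm:lower}
The triple $(\Pi^\star,0,\frac1{100})$ is $\Theta(1/\log^2N)$-separable. Every proof system for it with $\Cond$ access satisfies
\[(c+Q)\,(B+\sqrt Q)=\Omega(N/\log^6N).\]
\end{theorem}
\begin{proof}
Separability is Lemma~\ref{lem:sep}. For the bound we may assume $c,Q\le N$. Choose $M$ as in Lemma~\ref{lem:kw}. Then $\rho=\Omega(1/(M\log^3N))$ and $K=\Omega(N/\log N)$. Lemmas~\ref{lem:kw} and~\ref{lem:game} give $(c+Q)\log^2N=\Omega(N/(M\log^4N))$.
\end{proof}

\begin{corollary}
If $B\le N^{1/3}$, and in particular for public-coin proofs, then $c+Q=\tOm(N^{2/3})$. For every verifier, $(c+Q)\,Q=\tOm(N)$.
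\end{corollary}

\begin{remark}
Late queries cost only $\sqrt Q$ because the convex function $\varphi$ keeps Alice and Bob on typical outcomes. Early outcomes are hidden behind the transcript, and we bound their likelihood ratio in the worst case. This is the source of the term $B$.
\end{remark}

\section{Weighing And Rounding With Pairwise Queries}

A \emph{duel} of $i$ against $y$ queries $\{i,y\}$, and $i$ wins if the oracle returns $i$. If $i=y$, we use a fair coin instead. Let $\pi(i,y)$ be the probability that $i$ wins. In all cases,
\begin{equation}\label{eq:duel}
\D[i]\,(1-\pi(i,y))=\D[y]\,\pi(i,y).
\end{equation}
Our first tool sums this identity over a known set, as in Bennett's acceptance-ratio method~\cite{Ben}.

\begin{lemma}[Weighing An Element]\label{lem:weigh}
Let $\alpha\in(0,1)$ and $\eta\in(0,\frac1{100}]$. Given $y$, a nonempty set $S$ and a value $u>0$, put $A=\sum_{i\in S}\D[i](1-\pi(i,y))$. There is a test $\texttt{Weigh}(y,S,u)$ with the following guarantees, except with probability $N^{-4}$.
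\begin{itemize}
\item It accepts if $u\le\D[y]$ and $A\ge\alpha$.
\item It rejects if $u>(1+2\eta)\D[y]$.
\end{itemize}
It uses $O(\log N/(\eta\alpha)^2)$ samples and $O((1+u|S|)^2\log N/(\eta\alpha)^2)$ duels.
\end{lemma}
\begin{proof}
Let $A'=\sum_{i\in S}\pi(i,y)$. By~\eqref{eq:duel}, $A=\D[y]A'$. The number $A$ is the probability that a sample from $\D$ lies in $S$ and loses to $y$. The number $A'/|S|$ is the probability that a uniform element of $S$ beats $y$. By Hoeffding's inequality, the stated budget estimates both $A$ and $uA'$ to within $\eta\alpha/4$.

Accept if the first estimate is at least $3\alpha/4$ and the second exceeds it by at most $\eta\alpha/2$. The first guarantee is immediate. Acceptance implies $A\ge\alpha/2$ and $uA'\le A+\eta\alpha\le(1+2\eta)\D[y]A'$, which gives the second.
\end{proof}

\begin{lemma}[Reading A Threshold]\label{lem:read}
Let $1/\poly(N)\le\delta\le1$. There is a procedure $\texttt{Read}(i,y,\theta)$ with the following guarantees for $\pi=\pi(i,y)$, except with probability $N^{-4}$.
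\begin{itemize}
\item It outputs $1$ only if $\pi>\theta$, and it outputs $\mathbf 1[\pi>\theta]$ whenever $|\pi-\theta|\ge\delta$.
\item It uses $O(\log N/\max\{|\pi-\theta|,\delta\}^2)$ duels.
\end{itemize}
If $\theta$ is uniform on $G$ grid points of spacing $\delta$, the last bound has mean $O(\log N/(G\delta^2))$.
\end{lemma}
\begin{proof}
For $r=1,\dots,\lceil\log_2(4/\delta)\rceil$, estimate $\pi$ to within $2^{-r}$ using $O(4^r\log N)$ duels. As soon as an estimate is more than $2^{-r}$ from $\theta$, output $1$ if it is above $\theta$ and $0$ if it is below. If this never happens, output $0$. When all estimates are accurate, an early answer is correct, and one is given once $2^{1-r}<|\pi-\theta|$. The bound on the mean follows from $\sum_{g\ge1}g^{-2}<\infty$.
\end{proof}

\section{Interactive Proofs For General Properties}

Let $(\Pi,\tau_c,\tau_f)$ be $\gamma$-separable with $N^{-1/10}\le\gamma\le1$, and let $q\in[N]$. Let $\eta$ be a power of two in $(\gamma/200,\gamma/100]$, and set
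\[J=\lceil\log_{1+\eta}(N/\eta)\rceil,\quad t=\lceil N/q\rceil,\quad\lambda=\frac\eta{2t},\quad G=200qJ,\quad\delta=\frac\eta G,\quad\alpha=\frac\eta{3J}.\]
The prover describes heavy elements explicitly. Light elements are described by a table of comparisons with reference elements, and this table is never sent.

\begin{framed}
\begin{center}\textbf{Proof System For Separable Properties}\end{center}
\begin{enumerate}
\item \textbf{Prover $\to$ Verifier:} At most $J$ values $u_j\in(0,1]$, all multiples of $N^{-3}$. Call $j$ \emph{heavy} if $u_j>\lambda$, and \emph{light} otherwise. Each light $j$ comes with an element $y_j$. Each heavy $j$ comes with a nonempty set $S_j$. These sets must be disjoint, with $\sum_j|S_j|u_j\le1$.
\item \textbf{Verifier $\to$ Prover:} A uniform threshold $\theta\in\{\frac12-\eta-g\delta:g\in[G]\}$.
\item \textbf{Prover $\to$ Verifier:} A set $E$ of at most $t$ pairs $(i,j)$ with $j$ light.
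\item \textbf{Verifier $\leftrightarrow$ Prover:} For a table $X\in\{0,1\}^{N\times J}$, define a vector $D_X$ as follows. If $i\in S_j$, then $D_X[i]=u_j$. Otherwise $D_X[i]$ is the largest $u_j$ with $j$ light and $X_{ij}=1$, or $0$ if there is none.

Let $\cL$ be the set of tables for which $\|D_X\|_1\ge1-4\eta$ and the separating circuit accepts $N^3D_X$. Run the interaction of Theorem~\ref{thm:ipp} for $\cL$ with distance $t$, taking $\eta$ and the first message as explicit input.
\item \textbf{Verifier Computation:} Answer each query $(i,j)$ of that protocol with $0$ if $j$ is not light, with $1$ if $(i,j)\in E$, and with $\texttt{Read}(i,y_j,\theta)$ otherwise. Reuse answers to repeated queries.

For each light $j$, run $\texttt{Weigh}(y_j,[N],u_j)$. For each heavy $j$, run $\texttt{Weigh}(y,S_j,u_j)$ on $\lceil\ln N/\eta\rceil$ uniformly random $y\in S_j$. Accept if the proof of proximity and all these tests accept.
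\end{enumerate}
\end{framed}

\begin{theorem}[Public-Coin Proof System For General Properties]\label{thm:upper}
Let $(\Pi,\tau_c,\tau_f)$ be $\gamma$-separable with $N^{-1/10}\le\gamma\le1$. For every $q\in[N]$ it has a public-coin proof system with $\PCond$ access and the following complexity.
\begin{enumerate}
\item \textbf{Query Complexity:} $q^2\poly(\log N,1/\gamma)$, including only $\poly(\log N,1/\gamma)$ plain samples.
\item \textbf{Communication Complexity:} $(N/q)\poly(\log N,1/\gamma)$.
\item \textbf{Round Complexity:} $\polylog N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both directions use one observation. Suppose that
\begin{equation}\label{eq:onesided}
\|D_X\|_1\ge1-4\eta\qquad\text{and}\qquad\sum_i\max\{D_X[i]-\D[i],0\}\le14\eta.
\end{equation}
Then $\|D_X-\D\|_1\le32\eta$. So the normalization of $D_X$ is within total variation distance $32\eta<\gamma$ of $\D$.

\medskip\noindent\textbf{Completeness:} For $j\in[J]$, let $B_j=\{i:(1+\eta)^{-j}<\D[i]\le(1+\eta)^{1-j}\}$. Call $B_j$ \emph{relevant} if its mass is at least $\eta/J$. The relevant buckets have total mass at least $1-2\eta$. For each of them the prover sends $(1+\eta)^{-j}$, rounded down to a multiple $u_j$ of $N^{-3}$. Then $u_j\le\D[i]\le(1+2\eta)u_j$ on $B_j$. It also sends $S_j=B_j$ or some $y_j\in B_j$, as appropriate.

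Elements of one bucket beat each other with probability at least $1/(2+\eta)$. So every call to \texttt{Weigh} has $A\ge\alpha$, and all of them accept with probability $1-o(1)$.

The prover takes $E=\{(i,j):|\pi(i,y_j)-\theta|<\delta\}$. Its expected size is at most $2NJ/G\le t/100$, so $|E|\le t$ with probability at least $0.99$. For light $j$, let $X_{ij}=1$ exactly when $(i,j)\in E$ or $\pi(i,y_j)>\theta$, and let the other entries be $0$. By Lemma~\ref{lem:read}, the verifier's answers agree with $X$ with probability $1-o(1)$.

If $X_{ij}=1$, then $\pi(i,y_j)\ge\frac12-3\eta$, so $\D[i]\ge(1-12\eta)u_j$. Hence $D_X\le(1+14\eta)\D$ entrywise. If $i$ lies in a relevant light bucket $B_j$, then $\pi(i,y_j)\ge1/(2+\eta)>\theta$. Hence $D_X[i]\ge\D[i]/(1+2\eta)$ on all relevant buckets. So~\eqref{eq:onesided} holds. If $\TV(\D,\Pi)\le\tau_c$, it follows that $X\in\cL$, and the proof of proximity accepts.

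\medskip\noindent\textbf{Soundness:} Fix the first three messages. By Lemma~\ref{lem:weigh}, the verifier rejects with probability $1-o(1)$ unless both of the following hold:
\begin{itemize}
\item $u_j\le(1+2\eta)\D[y_j]$ for every light $j$;
\item for every heavy $j$, all but an $\eta$ fraction of the elements $y\in S_j$ have $u_j\le(1+2\eta)\D[y]$.
\end{itemize}
Assume that they do. Sample in advance the answer that the verifier would give to every pair $(i,j)$. This defines a table $\widetilde X$ that is independent of the coins in Step~4. With probability $1-o(1)$, each $1$ of $\widetilde X$ outside $E$ has $\pi(i,y_j)>\frac12-2\eta$. For such an entry, $u_j\le\frac{1+2\eta}{1-8\eta}\D[i]\le(1+12\eta)\D[i]$.

Suppose some $X\in\cL$ differs from $\widetilde X$ in fewer than $t$ positions. We have $D_X[i]\le(1+12\eta)\D[i]$ with two kinds of exceptions. The exceptional elements of the sets $S_j$ have total $D_X$-mass at most $\eta$. The other exceptions lie in at most $2t$ rows, namely those meeting $E$ or the changed positions. Their total $D_X$-mass is at most $2t\lambda=\eta$. So~\eqref{eq:onesided} holds. Since the circuit accepts, $\TV(\D,\Pi)<\tau_f$.

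Thus if $\TV(\D,\Pi)\ge\tau_f$, no such $X$ exists, and the verifier accepts with probability at most $\frac1{10}+o(1)$.

\medskip\noindent\textbf{Complexity:} The sets $S_j$ contain at most $1/\lambda=2t/\eta$ elements. Together with Theorem~\ref{thm:ipp}, this gives the communication and round bounds. Every call to \texttt{Weigh} has $u|S|\le q$, so these calls fit within the query and sample bounds.

The proof of proximity reads $O(qJ)$ positions, which are independent of $\theta$. By Lemma~\ref{lem:read}, when all estimates are accurate, their total cost is bounded by a quantity of mean $O(qJ\cdot G\log N/\eta^2)=q^2\poly(\log N,1/\gamma)$. The verifier rejects if it exceeds $100$ times this bound. This loses at most $0.01+o(1)$ in completeness.
\end{proof}

\begin{corollary}
For triples that are $(1/\polylog N)$-separable, with a large enough fixed power of the logarithm, the worst-case value of $c+Q$ for public-coin proofs is $\widetilde\Theta(N^{2/3})$. For $\polylog N\le Q\le N^{2/3}/\polylog N$, the optimal worst-case communication is $\widetilde\Theta(N/\sqrt Q)$. Both statements hold for $\PCond$ and for $\Cond$.
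\end{corollary}

\section{Conclusion And Open Problems}

With public coins, conditional oracles verify general properties at cost $\widetilde\Theta(N^{2/3})$. The gap from $\sqrt N$ is caused by noise in the oracle's answers, and additional rounds cannot remove it. Three questions remain.
\begin{enumerate}
\item Does the $N^{2/3}$ lower bound hold for private-coin verifiers with arbitrarily many early queries? Equivalently, is there no way to go below $N^{2/3}$ by hiding many noisy answers from the prover?
\item Is $\tO(N/\sqrt Q)$ communication optimal when $Q>N^{2/3}$? Step~3 of Lemma~\ref{lem:kw} spends bits on every query, so our argument stops at this point.
\item Which classes beyond the label-invariant one admit polylogarithmically many queries and $N^{1-\Omega(1)}$ communication? Theorem~\ref{thm:lower} shows that low circuit depth is not enough.
\end{enumerate}

\appendix
\section{Proof Of Theorem~\ref{thm:ipp}}\label{app}

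The argument follows the folding approach of~\cite{RVW,RR}. Pad $n$ to a power of two, and let $\F$ be a field of characteristic two and of sufficiently large polynomial size. We use the following result of~\cite{GKR}. There is a public-coin protocol with $\polylog n$ communication whose verifier does not read $x$. It rejects or outputs one linear equation over $\F$, namely a value of the low-degree extension of $x$. If $x\in\cL$ and the prover is honest, then $x$ satisfies the equation. If $x\notin\cL$, the verifier outputs an equation satisfied by $x$ with probability at most $0.01$.

For each length, fix a binary matrix with $O(t\log n)$ rows in which any $4t$ columns are independent, such as a BCH parity-check matrix. The \emph{checksum} of a string over $\F$ is its image under this matrix. At most one string with a given checksum lies at distance less than $2t$ from any given string.

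\paragraph{Start.} The prover sends the binary checksum of $x$, and the parties run the protocol of~\cite{GKR}. This gives a linear system: the checksum equations and one more. Suppose $x$ is at distance at least $t$ from $\cL$. At most one string at distance less than $t$ from $x$ has the claimed checksum. It is binary, because its image under the Frobenius map is another such string. It is therefore a binary string outside $\cL$, and it violates the last equation with probability at least $0.99$. In that case $x$ is at distance at least $t$ from the solutions.

\paragraph{Folding.} Let $X=(X_0,X_1)$ be the current string, with halves of length $n'\ge t\log^3n$.
\begin{enumerate}
\item The prover sends the checksums of $X_0$ and $X_1$.
\item The verifier sends a random cyclic shift. Let $Y$ be $X_1$ after this shift. The prover sends the checksum of $Y$.
\item The verifier sends a random linear combination of the current equations and the checksum equations for $X_1$. Write it as $\langle u,X_0\rangle+\langle u',Y\rangle=a$. The prover sends the four inner products of $u,u'$ with $X_0,Y$, which must be consistent with $a$.
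\item The verifier sends a random $r\in\F$. The new string is $X'=X_0+rY$. The new system specifies its checksum and its inner products with $u$ and $u'$, computed from the claimed values.
\end{enumerate}

Suppose $X$ is at distance at least $d\le t$ from the solutions. We show that $X'$ is at distance at least $(1-1/\log n)d$ from the new solutions, except with probability $O(1/\log^2n)$.

This is clear if at most one $r$ puts $X'$ at distance less than $t$ from a string with the claimed checksum. Otherwise, two such values of $r$ give strings $X_0^*,Y^*$ with the claimed checksums that differ from $X_0,Y$ on a set $E$ of fewer than $2t$ positions in total. These strings are unique, so they are determined before Step~3. The only solution that can be at distance less than $2t$ from $X'$ is $X_0^*+rY^*$. It differs from $X'$ on all of $E$, except for at most $2t$ values of $r$.

If $X_0^*,Y^*$ violate an equation combined in Step~3, then $X_0^*+rY^*$ violates the new system except with probability $2/|\F|$. Otherwise, after undoing the shift, they solve the current system and have the checksums sent in Step~1. Their error sets $E_0,E_1$ were then fixed before the shift, and $|E_0|+|E_1|\ge d$. The expected overlap after the shift is $|E_0||E_1|/n'\le2(|E_0|+|E_1|)/\log^3n$. By Markov's inequality, $|E|\ge(1-1/\log n)d$ except with probability $2/\log^2n$.

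\paragraph{End.} When the length $l$ is below $2t\log^3n$, the prover sends the whole string. The verifier checks that it solves the system, and compares it with the true string at $O(l/t)$ random positions. In the soundness case they differ in at least $t/4$ positions, except with probability $0.01+o(1)$, and the comparison then detects this with probability at least $0.99$. Each position is a linear combination of $n/l$ bits of $x$, whose locations are determined by the shifts. So the verifier makes $O(n/t)$ queries, at positions that depend only on its coins. \qed

\end{document}
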